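\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\s}{\mathrm s}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{Minimax optimal local Whittle estimation of high-dimensional\\ long-run variance and precision matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine how accurately the long-run variance matrix of a $p$-dimensional stationary series can be estimated from $N$ observations when the memory parameters are unknown. For sub-Gaussian linear processes, the ordinary local Whittle estimator with $m$ frequencies has entrywise stochastic error of order $\log(N/m)\sqrt{\log p/m}$, under long memory, short memory and antipersistence alike. The previous bound was of order at least $\log(N)(\log p/m^{1-2\Delta_2})^{1/4}$, where $\Delta_2$ is the largest admissible memory parameter. With a suitable $m$, the new bound is minimax optimal, including its logarithms, whenever $\log p=o(N)$. As $p\to\infty$, we also find the exact minimax constant. For sparse long-run variance and precision matrices we obtain the minimax rates in the spectral and Frobenius norms. A counterexample shows that the $l_1$-condition used for row-sparse precision matrices cannot be dropped.
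\end{abstract}

\section{Introduction}

The spectral density matrix near frequency zero describes how the components of a time series move together over long horizons. Under long-range dependence, each component has a pole at that frequency, and the order of the pole must be estimated before the cross-sectional structure can be read off. This paper determines what that step costs in high dimension.

The model is the following. We observe $X_1,\dots,X_N$ from a centered, second-order stationary series in $\mathbb R^p$, with $\E X_{n+k}X_n'=\int_{-\pi}^{\pi}e^{ik\lambda}f(\lambda)d\lambda$ and
\begin{equation}\label{model}
f(\lambda)=\lambda^{-D_0}G(\lambda)\lambda^{-D_0}\quad(0<\lambda<\pi),\qquad G(\lambda)\to G_0\quad(\lambda\to0^+).
\end{equation}
Here $D_0=\diag(d_{0,1},\dots,d_{0,p})$ contains the memory parameters. The Hermitian matrix $G_0$ is the long-run variance matrix, and $P_0=G_0^{-1}$ is the precision matrix.

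Let $\lambda_j=2\pi j/N$ and $I_X(\lambda)=(2\pi N)^{-1}(\sum_nX_ne^{-in\lambda})(\sum_nX_ne^{-in\lambda})^*$. Fix $\Theta=[\Delta_1,\Delta_2]\subset(-1/2,1/2)$. The local Whittle estimators based on $m$ frequencies are
\begin{equation}\label{LW}
\wh d_r=\mathop{\rm argmin}_{d\in\Theta}\ \frac1m\sum_{j=1}^m(\lambda_j/\bar\lambda)^{2d}I_{X,rr}(\lambda_j),\qquad
\wh G=\frac1m\sum_{j=1}^m\lambda_j^{\wh D}I_X(\lambda_j)\lambda_j^{\wh D},
\end{equation}
where $\bar\lambda$ is the geometric mean of $\lambda_1,\dots,\lambda_m$ and $\wh D=\diag(\wh d_1,\dots,\wh d_p)$. The first criterion is the exponential of the usual profile objective.

For fixed $p$, the asymptotic theory of local Whittle estimation was developed by Robinson (1995b, 2008) and D\"uker and Pipiras (2019), among others. Giraitis, Robinson and Samarov (1997) found the minimax rate for a single memory parameter. Giraitis and Koul (2013) studied variances and limit laws of weighted periodogram sums.

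For independent high-dimensional data, thresholding, the graphical LASSO and CLIME were analyzed by Bickel and Levina (2008), Rothman et al.\ (2008) and Cai, Liu and Luo (2011). Minimax rates are due to Cai and Zhou (2012) and Cai, Liu and Zhou (2016). Large spectral density matrices and their inverses are treated under short memory by Sun et al.\ (2018), Fiecas et al.\ (2019) and Wang, Shen and Zhou (2026). Shu and Nan (2019) and Zhai, Kolar and Wu (2026) allow long memory, but their target is the lag-zero covariance matrix and its inverse.

The closest work is Baek, D\"uker and Pipiras (2023), abbreviated BDP. Their central result is a concentration inequality for $\|\wh G-G_0\|_{\max}$, from which they derive bounds for sparse estimators. To our knowledge it is still the best available for \eqref{LW}. Its rate is much slower than the fixed-$p$ theory suggests, and its exponent tends to zero as $\Delta_2\to1/2$. We prove the sharp inequality for the same estimator, give matching lower bounds, and identify the exact minimax constant.

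Section \ref{s:ass} introduces the sparse estimators and the assumptions. Section \ref{s:main} contains the results, Section \ref{s:m} a data-driven choice of $m$, and Section \ref{s:concl} the conclusions. The main proofs are in Appendix \ref{s:A}, and they use the lemmas of Appendix \ref{s:B}.

\textit{Notation:} The entrywise maximum, spectral and Frobenius norms are $\|A\|_{\max}$, $\|A\|$ and $\|A\|_F$. The largest absolute column sum is $\|A\|_1$, and $\|A\|_{1,\rm off}=\sum_{r\ne s}|A_{rs}|$. For vectors, $|v|$ is the Euclidean norm and $|v|_\infty$ the maximum norm. Positive constants $c,C$ may change between occurrences. They never depend on $N$, $m$, $p$ or the sparsity level.

\section{Estimation methods and assumptions}\label{s:ass}

Put $g_r=G_{0,rr}$ and $W_0=\diag(g_1^{1/2},\dots,g_p^{1/2})$. The coherence matrix is $\Gamma_0=W_0^{-1}G_0W_0^{-1}$, and $K_0=\Gamma_0^{-1}$ when the inverse exists. Let $\wh\Gamma$ be the coherence matrix of $\wh G$.

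We apply shrinkage to $\wh\Gamma$ and restore the scale afterwards, as in Rothman et al.\ (2008) and Section 3.3.1 of BDP. Fix $M>1$. Compute the diagonal of $\wh G$ with $m'$ frequencies, truncate its entries to $[1/M,M]$, and call the resulting diagonal matrix $\wt W^2$.

\textit{Thresholding local Whittle:} Let $T_\rho$ set to zero the off-diagonal entries of modulus less than $\rho$. Define $\wh G^T=\wt WT_\rho(\wh\Gamma)\wt W$.

\textit{CLIME-type local Whittle:} Let $\wh K^C$ minimize $\|K\|_1$ over Hermitian $K$ with $\|\wh\Gamma K-I\|_{\max}\le M^2\rho/2$, and let $\wh K^C=I$ if there is no such $K$. Define $\wh P^C=\wt W^{-1}T_{2M^4\rho}(\wh K^C)\wt W^{-1}$.

\textit{Graphical local Whittle:} Let $\wh K^G$ minimize $\tr(\wh\Gamma K)-\log\det K+\rho\|K\|_{1,\rm off}$ over $0\prec K\preceq M^2I$. Define $\wh P^G=\wt W^{-1}\wh K^G\wt W^{-1}$.

\begin{assumption}\label{a1}
The model \eqref{model} holds with $d_{0,r}\in\Theta$, $g_r>0$ and $G_{rr}(\lambda)\le\bar c\,g_r$ for all $r$ and $\lambda$.
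\end{assumption}

\begin{assumption}\label{a2}
The series has the law of $\sum_{k\in\mathbb Z}\Psi_k\varepsilon_{n-k}$, where $\sum_k\|\Psi_k\|_F^2<\infty$. The $\varepsilon_n$ are independent centered vectors of some finite dimension, with identity covariance and $\E e^{u'\varepsilon_n}\le e^{\gamma^2|u|^2/2}$ for all $u$. Here $\gamma\ge1$.
\end{assumption}

The concentration inequality needs only these two assumptions. Its bias term is
\[
b_m=\sup_{0<\lambda<2\lambda_m}\|W_0^{-1}(G(\lambda)-G_0)W_0^{-1}\|_{\max}.
\]
For the minimax results we prescribe its order.

\begin{assumption}\label{a3}
For some $\beta,L>0$ and all $\lambda\in(0,\pi)$, $\|W_0^{-1}(G(\lambda)-G_0)W_0^{-1}\|_{\max}\le L\lambda^\beta$.
\end{assumption}

\begin{remark}
Assumption \ref{a2} covers every Gaussian series with a spectral density: take for $\Psi_k$ the Fourier coefficients of $(2\pi f)^{1/2}$. It also covers innovations with independent sub-Gaussian coordinates, which is the case treated in the proofs of BDP.
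\end{remark}

\begin{remark}
BDP impose the bound of Assumption \ref{a3} at the Fourier frequencies, with $\beta=2q\le2$, together with $|f_{rs}'(\lambda)|\le C\lambda^{-1-d_{0,r}-d_{0,s}}$. These conditions imply \eqref{central} below with $C\lambda_m^\beta$ in place of $b_m$, and $b_m$ enters the proof of Theorem \ref{t1} only there. Thus Theorem \ref{t1} also holds under their conditions, with $b_m$ replaced by $\lambda_m^\beta$ and constants depending on theirs.
\end{remark}

\section{Main results}\label{s:main}

\subsection{Proof idea}

Define the normalized Fourier transforms and the centered log-frequencies by
\begin{equation}\label{Z}
Z_{r,j}=\frac{\lambda_j^{d_{0,r}}}{\sqrt{2\pi Ng_r}}\sum_{n=1}^NX_{r,n}e^{-in\lambda_j},\qquad Y_{r,j}=|Z_{r,j}|^2,\qquad l_j=\log(\lambda_j/\bar\lambda).
\end{equation}
The upper bound rests on three facts.

First, the covariance matrix of $(Z_{r,j})_{j\le m}$ has bounded spectral norm throughout the stationary range. BDP bound the frequency weights and the autocovariance matrix separately, which costs a factor $m^{2\Delta_2}$. We keep them together.

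Second, the criterion in \eqref{LW} is convex in $d$, a known property (see, e.g., Baum, Hurn and Lindsay, 2020). To locate $\wh d_r$, it therefore suffices to find the sign of the derivative at two deterministic points. This avoids the square root that is lost when one approximates the criterion uniformly.

Third, replacing $D_0$ by $\wh D$ could inflate the terms at the lowest frequencies. The minimizing property of $\wh d_r$ rules this out. What remains is a diagonal rescaling by $\bar\lambda^{\wh D-D_0}$, which is the only source of the factor $\log(N/m)$.

\subsection{Statements}

\begin{theorem}\label{t1}
Suppose Assumptions \ref{a1} and \ref{a2} hold. There are $c,C>0$, depending only on $\Theta,\bar c,\gamma$, with the following property. Let $p\ge1$, $m\le N/4$, $t\ge1$ and
\begin{equation}\label{nu}
\nu=\sqrt{\frac{t+\log p}{m}}+b_m\le c.
\end{equation}
Then, with probability at least $1-e^{-t}$,
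\begin{equation}\label{factor}
\wh G=\bar\lambda^{\wh D-D_0}W_0(\Gamma_0+E)W_0\bar\lambda^{\wh D-D_0},\qquad \|\wh D-D_0\|_{\max}+\|E\|_{\max}\le C\nu.
\end{equation}
On the same event,
\begin{equation}\label{coh}
\|\wh\Gamma-\Gamma_0\|_{\max}\le C\nu,\qquad \max_r|\log(\wh G_{rr}/g_r)|\le C\nu\log(N/m),
\end{equation}
and, if $\nu\log(N/m)\le1$,
\begin{equation}\label{mainineq}
\|\wh G-G_0\|_{\max}\le C\|G_0\|_{\max}\,\nu\log(N/m).
\end{equation}
\end{theorem}

We turn to optimality. From now on $N\to\infty$. The dimension and the sparsity level may depend on $N$, subject to $\log p=o(N)$. All other parameters are fixed, with $\Delta_1<0<\Delta_2$ and $\bar c=1+L\pi^\beta$. Every model class consists of the series that satisfy Assumptions \ref{a1}--\ref{a3} and a stated condition on $G_0$ or $P_0$.

We call $\psi_N$ the \emph{minimax rate} if two things hold. Some estimator has error $O_{\Prob}(\psi_N)$ uniformly over the class. Also, for large $N$, every estimator has error at least $c\psi_N$ with probability at least $c$ under some model in the class. Put
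\[
\kappa=\frac{\beta}{2\beta+1},\qquad \nu_p=\Big(\frac{\log(ep)}{N}\Big)^{\kappa},\qquad \delta_p=\nu_p\log\frac1{\nu_p},\qquad m_p=\lceil N\nu_p^{1/\beta}\rceil.
\]
In particular, $\delta_1=\kappa N^{-\kappa}\log N$. Define also
\begin{equation}\label{J}
J_\beta=\min_{y\in\mathbb R}\int_0^\infty\big(|y-\log x|-x^\beta\big)_+^2\,dx,\qquad
C_*=\frac{L^{1/(2\beta+1)}}{\beta}\Big(\frac{4\pi}{J_\beta}\Big)^{\kappa}.
\end{equation}

\begin{theorem}\label{t2}
Let $\mathcal F$ be the class with $\|G_0\|_{\max}\le1$.
\begin{enumerate}
\item[(i)] The minimax rate for $G_0$ in the maximum norm is $\delta_p$. The estimator \eqref{LW} with $m=m_p$ attains it.
\item[(ii)] If $p\to\infty$, then, with the infimum taken over all estimators,
\[
\inf_{\wt G}\sup_{\mathcal F}\Prob\big(\|\wt G-G_0\|_{\max}>x\delta_p\big)\longrightarrow
\begin{cases}1,&x<C_*,\\0,&x>C_*.\end{cases}
\]
For $x>C_*$, the one-step correction \eqref{onestep} of \eqref{LW} achieves the limit.
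\end{enumerate}
\end{theorem}

The constant $C_*$ does not depend on $\Theta$ or $\gamma$. All our lower bounds use Gaussian models, so they also hold when the series is known to be Gaussian.

\subsection{Sparse long-run variance and precision matrices}

For $a\in[0,1)$, let $\mathcal S_a(\s)$ be the set of Hermitian matrices with eigenvalues in $[1/M,M]$ and $\max_r\sum_{u\ne r}|A_{ru}|^a\le\s$, where $0^0=0$. We consider three classes.
\begin{enumerate}
\item[(a)] $G_0\in\mathcal S_a(\s)$.
\item[(b)] $P_0\in\mathcal S_a(\s)$ and $\|P_0\|_1\le M$.
\item[(c)] $P_0$ has eigenvalues in $[1/M,M]$ and at most $\s$ nonzero off-diagonal entries in total.
\end{enumerate}

\begin{theorem}\label{t3}
Let $p\to\infty$ and fix $\eta\in(0,1/2)$. In (a) and (b), suppose $1\le\s\nu_p^{-a}\le p^{1/2-\eta}$ and $\s\nu_p^{1-a}\to0$. In (c), suppose $\s\ge2$ and $\s\nu_p^2\to0$, with $\s\le p^{1-\eta}$ for the spectral norm and $\s\le p^{3/2-\eta}$ for the Frobenius norm. The minimax rates are as follows.
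\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
\text{class}&\text{target}&\text{spectral norm}&\text{squared Frobenius norm}&\text{estimator}\\\hline
(a)&G_0&\delta_p+\s\nu_p^{1-a}&p\delta_1^2+p\,\s\nu_p^{2-a}&\wh G^T\\
(b)&P_0&\delta_p+\s\nu_p^{1-a}&p\delta_1^2+p\,\s\nu_p^{2-a}&\wh P^C\\
(c)&P_0&\delta_p+\sqrt{\s}\,\nu_p&p\delta_1^2+\s\nu_p^2&\wh P^G
\end{array}
\]
They are attained with $m=m_p$ and $\rho$ a large multiple of $\nu_p$. One takes $m'=m_p$ for the spectral norm and $m'=m_1$ for the Frobenius norm.
\end{theorem}

Thus the logarithm caused by unknown memory appears in a separate term, and does not multiply the sparsity level.

For $n$ independent Gaussian observations, bounded eigenvalues suffice to estimate a row-sparse precision matrix at the spectral rate $\s\sqrt{\log p/n}$ (Sun and Zhang, 2013). One might therefore expect that $\|P_0\|_1\le M$ can be deleted from (b). This is false.

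\begin{proposition}\label{p1}
Let $M\ge6$. There are sequences $\s,p,N\to\infty$ with $\log N\asymp\log p\asymp\log^2\s$, $\s\le p^{1/3}$ and $\s\nu_p\to0$ for which
\[
\inf_{\wt P}\ \sup_{P_0\in\mathcal S_0(\s)}\Prob\big(\|\wt P-P_0\|\ge c\,\s^{1+1/(8\beta+4)}N^{-\kappa}\big)\ge1/4.
\]
This holds even for Gaussian series with $D_0=0$ known. The lower bound exceeds $\delta_p+\s\nu_p$ by a power of $\s$.
\end{proposition}

\subsection{Comparison to existing results}

\textit{Baek, D\"uker and Pipiras (2023):} Their Proposition 3.5 involves the square root of the bound in their Proposition 3.2. Its deviation level is therefore of order at least
\[
\log(N)\Big\{\Big(\frac{\log p}{m^{1-2\Delta_2}}\Big)^{1/4}+\lambda_m^{\beta/2}\Big\},
\qquad\text{against}\qquad
\log(N/m)\Big\{\Big(\frac{\log p}{m}\Big)^{1/2}+\lambda_m^\beta\Big\}
\]
in \eqref{mainineq}. For $\beta=2$, $\Delta_2=0.45$ and $p$ polynomial in $N$, the first expression is never smaller than order $N^{-1/40}$. The second is $N^{-2/5}$ up to logarithms when $m=m_p$.

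Theorem \ref{t1} also dispenses with differentiability of $f$, with their condition $m\gtrsim N^{-2\Delta_1}$, and with bounds on $\sup_\lambda\|G(\lambda)\|$ and $\|P_0\|$. The classes (a), (b) and (c) correspond to their Proposition 3.6, Proposition 3.9 and Propositions 3.7--3.8. They give no lower bounds.

\textit{Sun et al.\ (2018) and Shu and Nan (2019):} By \eqref{coh}, the coherence matrix has the stochastic error $\sqrt{\log p/m}$ obtained in the first paper for $D_0=0$. The time-domain rates in the second paper deteriorate as the memory grows. Here the memory affects only the constants.

\section{The choice of the number of frequencies}\label{s:m}

The number $m_p$ depends on $\beta$. The method of Lepski (1991), applied to memory estimation by Giraitis, Robinson and Samarov (2000), removes this dependence.

Suppose $\|G_0\|_{\max}\le1$ and $p\ge\log N$. Write $\wh G_m$ for \eqref{LW}, and put $t=\log(p\log N)$ and $\psi(m)=\sqrt{t/m}\log(N/m)$. Let $\mathcal M$ be the set of powers of two $m\le N/4$ with $\psi(m)\le c_0$. By Theorem \ref{t1} and a union bound, there are $c_0,C_0$ depending only on $\Theta,\bar c,\gamma$ such that, with probability at least $1-2/p$,
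\[
\|\wh G_m-G_0\|_{\max}\le C_0\psi(m)\quad\text{for all $m\in\mathcal M$ with }b_m\le\sqrt{t/m}.
\]
Let $\wh m$ be the largest $m\in\mathcal M$ such that $\|\wh G_m-\wh G_k\|_{\max}\le2C_0\psi(k)$ for all $k\in\mathcal M$ with $k\le m$.

Under Assumption \ref{a3} and for large $N$, some $m_*\in\mathcal M$ of order $m_p$ satisfies $b_{m_*}\le\sqrt{t/m_*}$. Since $b_m$ is nondecreasing and $\psi$ is decreasing, $\wh m\ge m_*$ on the event above. Hence
\[
\|\wh G_{\wh m}-G_0\|_{\max}\le3C_0\psi(m_*)=O(\delta_p).
\]
The minimax rate is thus attained without knowing $\beta$ or $L$, given an upper bound on $\bar c$.

\section{Conclusions}\label{s:concl}

The ordinary local Whittle estimator of $G_0$ is rate optimal in the maximum norm for all stationary memory parameters and all dimensions with $\log p=o(N)$. A one-step correction comes arbitrarily close to the exact minimax constant. The logarithmic cost of estimating $D_0$ is unavoidable, but it affects only the scales of the components.

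We have not determined the spectral norm rate for row-sparse precision matrices without an $l_1$-bound. Proposition \ref{p1} shows that it differs from the rate for $G_0$. Nonstationary and heavy-tailed series are also outside our results.

\appendix

\section{Proofs of the main results}\label{s:A}

\subsection{Proof of Theorem \ref{t1}}

Since $(m/e)^m\le m!\le m^m$, we have $\log(j/m)\le l_j\le1+\log(j/m)$. Hence $l_j\le1$ and $m^{-1}\sum l_j^2\le5$. Also $\sum l_j=0$. Because $m\ge\nu^{-2}$ is large, at least $m/10$ indices satisfy $l_j\le-1$.

The error $u_r=\wh d_r-d_{0,r}$ minimizes the convex function
\[
F_r(u)=\frac1m\sum_{j=1}^me^{2ul_j}Y_{r,j}
\]
over an interval containing zero. We apply Lemma \ref{l3} to five deterministic weight vectors and work on the intersection of the five events.

\textit{The memory parameters.} Let $\eta=A\nu$, where $A\ge1$ is chosen below and $c$ is then taken so small that $\eta\le1/2$.

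We have $F_r'(\eta)/2=m^{-1}\sum v_jY_{r,j}$ with $v_j=l_je^{2\eta l_j}$. These weights satisfy $|v_j|\le e|l_j|$ and $|v_j|\le e/\nu$. Moreover $m^{-1}\sum v_j=m^{-1}\sum l_j(e^{2\eta l_j}-1)\ge\eta/10$, since every term is nonnegative and those with $l_j\le-1$ are at least $\eta$. Therefore
\[
F_r'(\eta)/2\ge\eta/10-C\nu\quad\text{for all }r.
\]
On the other side,
\[
-l_je^{-2\eta l_j}\ge v_j:=\min\{-l_j,1/\nu\}+2\eta1_{\{l_j\le-1\}}.
\]
Here $|v_j|\le\min\{1+|l_j|,2/\nu\}$. The inequality $\min\{y,1/\nu\}\ge y-\nu y^2$ gives $m^{-1}\sum v_j\ge\eta/5-5\nu$. Since $Y_{r,j}\ge0$, it follows that
\[
-F_r'(-\eta)/2\ge\eta/5-C\nu\quad\text{for all }r.
\]
In both bounds $C$ does not depend on $A$. For large $A$ we get $F_r'(-\eta)<0<F_r'(\eta)$, and convexity gives $|u_r|\le A\nu$.

\textit{The plug-in step.} The identity in \eqref{factor} holds with
\[
E_{rs}=\frac1m\sum_{j=1}^me^{(u_r+u_s)l_j}Z_{r,j}\overline{Z_{s,j}}-\Gamma_{0,rs}.
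\]
For $j>\nu m$ we have $|l_j|\le1/\nu$. Lemma \ref{l3} with the weights $1$, $1_{\{j\le\nu m\}}$ and $|l_j|1_{\{j>\nu m\}}$ gives, for all $r,s$,
\begin{equation}\label{three}
\Big|\frac1m\sum_jZ_{r,j}\overline{Z_{s,j}}-\Gamma_{0,rs}\Big|\le C\nu,\qquad
\frac1m\sum_{j\le\nu m}Y_{r,j}\le C\nu,\qquad
\frac1m\sum_{j>\nu m}|l_j|Y_{r,j}\le C.
\end{equation}
For $j>\nu m$ and $|u|\le2A\nu$, we also have
\begin{equation}\label{taylor}
|e^{ul_j}-1|\le C\nu|l_j|.
\end{equation}
The inequality $F_r(u_r)\le F_r(0)$ now yields
\begin{equation}\label{low}
\frac1m\sum_{j\le\nu m}e^{2u_rl_j}Y_{r,j}\le\frac1m\sum_{j\le\nu m}Y_{r,j}+\frac1m\sum_{j>\nu m}(1-e^{2u_rl_j})Y_{r,j}\le C\nu.
\end{equation}
Compare the sum in $E_{rs}$ with the first sum in \eqref{three}. Over $j\le\nu m$, both are $O(\nu)$ by the Cauchy--Schwarz inequality, \eqref{three} and \eqref{low}. Over $j>\nu m$, they differ by $O(\nu)$, by \eqref{taylor}, \eqref{three} and $2|Z_{r,j}Z_{s,j}|\le Y_{r,j}+Y_{s,j}$. This proves \eqref{factor}.

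Finally, $\wh\Gamma_{rs}=(\Gamma_{0,rs}+E_{rs})/\sqrt{(1+E_{rr})(1+E_{ss})}$, $|\Gamma_{0,rs}|\le1$ and $|\log\bar\lambda|\le C\log(N/m)$. These facts give \eqref{coh} and \eqref{mainineq}. \qed

\subsection{Proof of Theorem \ref{t2}}\label{s:t2}

The upper bound in (i) is \eqref{mainineq} with $m=m_p$. For the rest we use the optimal recovery approach to sup-norm constants of Korostelev (1993) and Donoho (1994). Perturbing the memory parameter only near frequency zero goes back to Giraitis, Robinson and Samarov (1997).

The integral in \eqref{J} is positive, convex and continuously differentiable in $y$, and it diverges as $|y|\to\infty$. Let $y_*$ be a minimizer and put
\[
w(x)=\operatorname{sign}(y_*-\log x)\,(|y_*-\log x|-x^\beta)_+ .
\]
This function vanishes beyond some $x_1$. The first-order condition and the identity $w\cdot(y_*-\log x)=w^2+|w|x^\beta$ give
\begin{equation}\label{w}
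\int w=0,\qquad\int w^2=J_\beta,\qquad-\int w\log x=J_\beta+\int|w|x^\beta.
\end{equation}
Put $\tau=\log(ep)$ and define $h$ by $NL^2J_\beta h^{2\beta+1}=4\pi\tau$. Then $h\to0$ and $Lh^\beta\log(1/h)\sim C_*\delta_p$.

\textit{Upper bound in (ii).} Fix a Lipschitz function $v$ with compact support in $(0,x_1)$, $\int v=0$ and $B_v:=-\int v\log x>0$. Let $n=Nh/(2\pi)$, $m=\lceil x_1n\rceil$ and $v_j=v(j/n)$. Starting from \eqref{LW}, define
\begin{equation}\label{onestep}
S_r=\frac{1}{n\wh G_{rr}}\sum_{j=1}^mv_j\lambda_j^{2\wh d_r}I_{X,rr}(\lambda_j),\qquad
\check d_r=\wh d_r+\frac{S_r}{2B_v},\qquad
\check G=\bar\lambda^{\check D-\wh D}\,\wh G\,\bar\lambda^{\check D-\wh D}.
\end{equation}
The estimates below hold simultaneously in $r$, with probability tending to one uniformly over $\mathcal F$.

Apply Theorem \ref{t1} and Lemma \ref{l3} with $t=\log p$, so that $\nu\asymp h^\beta$. Put $U_r=n^{-1}\sum v_jY_{r,j}$. The $l_j$ are bounded where $v_j\ne0$, and they differ from $\log(j/n)$ by a bounded constant. Hence $U_r=O(h^\beta)$ and $n^{-1}\sum v_jl_jY_{r,j}=-B_v+o(1)$. A Taylor expansion gives
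\[
(1+E_{rr})S_r=\frac1n\sum_jv_je^{2u_rl_j}Y_{r,j}=U_r-2u_rB_v+o(h^\beta).
\]
Thus $2(\check d_r-d_{0,r})=U_r/B_v+o(h^\beta)$.

By Lemma \ref{l2}, $|\E U_r|\le Lh^\beta\int|v|x^\beta+o(h^\beta)$. Fix $\zeta>1$. Lemma \ref{l4} with $t=\zeta^2\log p$ and a union bound give
\[
|U_r-\E U_r|\le\zeta^2\frac{\sqrt{2\log p\sum_jv_j^2}}{n}=(\zeta^2+o(1))Lh^\beta\Big(J_\beta\int v^2\Big)^{1/2}.
\]
Consequently,
\[
2\|\check D-D_0\|_{\max}\le Lh^\beta\bigg(\frac{\zeta^2(J_\beta\int v^2)^{1/2}+\int|v|x^\beta}{B_v}+o(1)\bigg).
\]
Admissible functions $v$ approximate $w$ in $L^2(0,x_1)$. By \eqref{w}, the fraction tends to one as $v\to w$ and $\zeta\downarrow1$. The matrix $\check G$ satisfies the identity in \eqref{factor} with $\check D$ in place of $\wh D$ and the same $E$. Hence
\[
\|\check G-G_0\|_{\max}\le(2+o(1))\|\check D-D_0\|_{\max}\log(1/h)+O(h^\beta),
\]
which proves the claim for $x>C_*$.

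\textit{Lower bounds.} Now fix $\zeta\in(0,1)$ and put $\theta=\zeta Lh^\beta$. Consider the univariate Gaussian series with spectral densities $f_\pm(\lambda)=\exp\{\pm\theta w(|\lambda|/h)\}$.

Write $w(x)=y_*-\log x+\varrho(x)$, so that $|\varrho(x)|\le\min\{x^\beta,|y_*-\log x|\}$. Then \eqref{model} holds with
\[
d_\pm=\pm\theta/2,\qquad g_\pm=e^{\pm\theta(y_*+\log h)}\to1,\qquad G_\pm(\lambda)/g_\pm=e^{\pm\theta\varrho(\lambda/h)}.
\]
Since $\sup_{\lambda<\pi}|\theta\varrho(\lambda/h)|\le C\theta\log(1/h)\to0$, Assumption \ref{a3} holds for large $N$. Also $|g_+-g_-|/2\sim\zeta C_*\delta_p$.

Let $\Prob_\pm$ be the laws of $N$ observations, and let $\Prob_0$ be the law for $f\equiv1$. Let $y_j$ be the eigenvalues of the matrix $T(f_\pm)$ of Lemma \ref{l5}. Under $\Prob_0$, the variable $\Lambda_\pm=\log(d\Prob_0/d\Prob_\pm)$ has mean $\frac12\sum(\log y_j+1/y_j-1)$ and variance $\frac12\sum(1/y_j-1)^2$.

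The function $\Phi(y)=(\max\{y,1/y\}-1)^2$ is convex, and it dominates both $2(\log y+1/y-1)$ and $(1/y-1)^2$. By Lemma \ref{l5}, the mean is at most $Q$ and the variance at most $2Q$, where
\[
Q=\frac{Nh}{4\pi}\int_0^\infty(e^{\theta|w(x)|}-1)^2dx\sim\frac{Nh\theta^2J_\beta}{4\pi}=\zeta^2\tau.
\]
By Chebyshev's inequality, $\max\{\Lambda_+,\Lambda_-\}\le Q+\sqrt{8Q}$ with $\Prob_0$-probability at least $1/2$. So every test between $\Prob_+$ and $\Prob_-$ has average error at least
\[
\pi_0:=\tfrac12\E_0e^{-\max\{\Lambda_+,\Lambda_-\}}\ge\tfrac14e^{-Q-\sqrt{8Q}}\ge ce^{-\zeta\tau}.
\]
Take $p$ independent components with independent uniform signs. Divide all spectral densities by $\max\{g_+,g_-\}=1+o(1)$, so that the models lie in $\mathcal F$. Given an estimator, guess each sign from the nearer of the two possible diagonal values.

The posterior factorizes over the components, so all guesses are correct with probability at most $(1-\pi_0)^p\le\exp(-cp^{1-\zeta})$. A single wrong guess forces an error of at least $(\zeta-o(1))C_*\delta_p$. This proves the lower bound in (i). Letting $\zeta\uparrow1$ proves the one in (ii). \qed

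\subsection{Proof of Theorem \ref{t3}}\label{s:t3}

\textit{Upper bounds.} By \eqref{coh} with $t=\log p$, we may assume $\|\wh\Gamma-\Gamma_0\|_{\max}\le\rho/2$. The deterministic steps that follow are standard. Distinguishing the cases $|A_{ru}|<\rho/2$ and $|A_{ru}|\ge\rho/2$ shows that
\begin{equation}\label{thr}
\|\wh A-A\|_{\max}\le\rho/2\quad\Longrightarrow\quad|T_\rho(\wh A)_{ru}-A_{ru}|\le3\min\{|A_{ru}|,\rho\}\quad(r\ne u).
\end{equation}
In (a), summing along rows bounds the spectral error of $T_\rho(\wh\Gamma)$ by $C\s\rho^{1-a}$ and its squared Frobenius error by $Cp\,\s\rho^{2-a}$.

In (b), $\|K_0\|_1\le M^2$. So $K_0$ is feasible and $\|\wh K^C\|_1\le M^2$. The identity
\[
\wh K^C-K_0=K_0\{(\wh\Gamma\wh K^C-I)+(\Gamma_0-\wh\Gamma)\wh K^C\}
\]
gives $\|\wh K^C-K_0\|_{\max}\le M^4\rho$. Now \eqref{thr} gives the same bounds as in (a). The diagonal errors are absorbed because $\s\nu_p^{-a}\ge1$.

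In (c), put $H=\wh K^G-K_0$. The function $-\log\det$ is $M^{-4}$-strongly convex on the feasible set, and $\wh\Gamma-\Gamma_0$ has zero diagonal. Therefore
\[
\frac{\|H\|_F^2}{2M^4}\le\frac\rho2\|H\|_{1,\rm off}+\rho\big(\|K_0\|_{1,\rm off}-\|K_0+H\|_{1,\rm off}\big)\le\frac32\rho\sqrt{\s}\,\|H\|_F .
\]
Hence $\|H\|\le\|H\|_F\le3M^4\rho\sqrt\s$.

The matrices $\wt W^{\pm1}$, $W_0^{\pm1}$, $\Gamma_0$ and $K_0$ have bounded spectral norms. Restoring the scale therefore changes constants and adds at most $C\|\wt W-W_0\|$ or $C\|\wt W-W_0\|_F$. For $m'=m_p$, the former is $O_{\Prob}(\delta_p)$ by \eqref{coh}. For $m'=m_1$, apply \eqref{coh} to each component separately. It gives $\Prob(|\wt W_{rr}-W_{0,rr}|>C\sqrt t\,\delta_1)\le e^{-t}$ for $1\le t\le cm_1$. These differences are bounded, so $\E\|\wt W-W_0\|_F^2\le Cp\delta_1^2$.

\textit{The terms $\delta_p$ and $p\delta_1^2$.} It suffices to prove a lower bound for each summand in the table. The diagonal models of Section \ref{s:t2} belong to all three classes, and $1/g_\pm=g_\mp$. They give the lower bound $\delta_p$ for both targets.

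Repeat that construction with $\tau=1$. Each sign is then guessed wrongly with probability at least $c$. So at least $cp/2$ signs are wrong with probability at least $c/2$, which gives $p\delta_1^2$.

\textit{Reduction to independent vectors.} For real symmetric $G_*,G_0$ with eigenvalues in $[1/M,M]$, consider the Gaussian series with $D_0=0$ and
\begin{equation}\label{bump}
f(\lambda)=G_*+\phi(\lambda)(G_0-G_*),\qquad\phi(\lambda)=(1-(|\lambda|/h)^\beta)_+ .
\end{equation}
Assumption \ref{a3} holds if $\|G_0-G_*\|_{\max}\le Lh^\beta/M$. Diagonalizing $T(\phi)$ transforms the sample, by a map that does not depend on $G_0$, into independent vectors with laws
\begin{equation}\label{ind}
\mathcal N\big(0,G_*+\tau_j(G_0-G_*)\big),\quad j\le N,\qquad0\le\tau_j\le1,\qquad\sum_j\tau_j^2\le Nh.
\end{equation}
The last two properties follow from Lemma \ref{l5}. In the rest of this proof, $G_*=I$, $h=\nu_p^{1/\beta}$ and $\theta=c_0\nu_p$ with $c_0$ small. Thus $Nh\theta^2=c_0^2\log(ep)$.

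\textit{The prior for (a) and (b).} Following Cai and Zhou (2012), we combine Assouad's method with a mixture over supports. Let $k=\lfloor\s\nu_p^{-a}\rfloor$ and $n=\lfloor p/(3k)\rfloor$. Then $k\theta\to0$ and $k/n\le Cp^{-2\eta}$.

Among the coordinates, select $k$ left groups of size $n$ and $k$ right groups of size $2n$. Join each left group to each right group by an independent uniform injection. Every left vertex has degree $k$, and every right vertex has degree at most $k$. Give each left vertex $i$ an independent uniform sign $\sigma_i$. Let $B$ be the symmetric matrix equal to $\sigma_i\theta$ on the edges at $i$, and zero off the edges.

Take $G_0=I+B$ in (a) and $P_0=I-B$ in (b). Since $\|B\|_1\le k\theta\to0$, we have $\|G_0-I\|_{\max}\le2\theta$. All these models lie in the respective class.

\textit{No sign can be guessed.} Fix $i$, and condition on the edges and signs of the other left vertices. The neighbors of $i$ are then independent, one in each right group, and each is uniform on $n+1$ vertices. Let $z$ be their indicator vector and $e$ the $i$th unit vector. Let $G$ be the value of $G_0$ after deleting the edges at $i$. Then
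\[
G_0=G+\alpha ee'+\sigma_i\mu_1(ey'+ye')+\mu_2yy',\qquad y\perp e.
\]
In (a), $y=\theta z$ and $(\alpha,\mu_1,\mu_2)=(0,1,0)$. In (b), block inversion gives $y=\theta Gz$ and $\mu_1=\mu_2=1+\alpha=(1-\theta^2z'Gz)^{-1}$. In both cases $0\le\alpha\le Ck\theta^2$, and $\alpha$ does not depend on $\sigma_i$.

Split $[0,Ck\theta^2]$ into $R=\lceil\log p\rceil$ equal intervals. Condition further on the interval $\omega$ that contains $\alpha$. Denote its probability by $\pi_\omega$ and its left endpoint by $\alpha_\omega$. Let $\mathbb Q_\omega$ be the law \eqref{ind} with $G+\alpha_\omega ee'$ in place of $G_0$, and let $\Sigma_j$ be its covariance matrices. We compare $\mathbb Q_\omega$ with the mixture over $z$, for either fixed sign.

Let $z,\wt z$ be two supports belonging to $\omega$. The vector $e$ is an eigenvector of $\Sigma_j$. By $\det(I-AB)=\det(I-BA)$, the $j$th determinant in \eqref{chi} equals $\det(I_2-\tau_j^2AV_j\wt AV_j)$, where
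\[
A=\begin{pmatrix}\alpha-\alpha_\omega&\sigma_i\mu_1\\\sigma_i\mu_1&\mu_2\end{pmatrix},\qquad V_j=\diag(e'\Sigma_j^{-1}e,\ y'\Sigma_j^{-1}\wt y),
\]
and $\wt A,\wt y$ correspond to $\wt z$. This determinant is $1+O\big(\tau_j^2\{(k\theta^2/R)^2+|y'\Sigma_j^{-1}\wt y|\}\big)$.

We have $Nh(k\theta^2/R)^2\to0$. The norms $\|G\|_1$ and $\|\Sigma_j^{-1}\|_1$ are $1+o(1)$, and $y'\Sigma_j^{-1}\wt y$ does not depend on $\alpha_\omega$. Hence, for small $c_0$,
\[
\int\frac{d\Prob_z\,d\Prob_{\wt z}}{d\mathbb Q_\omega}\le(1+o(1))\,p^{\eta z'\Omega\wt z}.
\]
Here $\Omega$ is symmetric, has nonnegative entries and row sums at most one, and is the same for all $\omega$.

The vector $\Omega z$ has entries in $[0,1]$ with sum at most $k$. Also $p^{\eta x}-1\le xp^\eta$ on $[0,1]$. For independent $z,\wt z$ not conditioned on $\omega$, this gives
\[
\Xi:=\E p^{\eta z'\Omega\wt z}-1\le\exp(kp^\eta/n)-1\le Cp^{-\eta}.
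\]
Since $p^{\eta z'\Omega\wt z}\ge1$, the conditional mixture has $\chi^2$-divergence at most $o(1)+2\Xi/\pi_\omega^2$ from $\mathbb Q_\omega$. Averaging over $\omega$, the total variation distance between the laws given $\sigma_i=1$ and $\sigma_i=-1$ is at most $o(1)+R\sqrt{2\Xi}\to0$.

Each sign is therefore guessed wrongly with probability at least $1/2-o(1)$. It follows that at least a quarter of the signs are wrong with probability at least $1/4$.

\textit{From signs to norms.} An estimator of the target yields an estimator $\wt B$ of $B$. Let $\mathbf 1$ be the indicator of the $2nk$ right vertices, so that $(B\mathbf 1)_i=\sigma_ik\theta$. Guessing $\sigma_i$ by the sign of $\Re(\wt B\mathbf 1)_i$ shows that, with probability at least $1/4$,
\begin{equation}\label{op}
\|\wt B-B\|^2\ge\frac{(nk/4)k^2\theta^2}{2nk}=\frac{k^2\theta^2}{8}.
\end{equation}
Possible rows of opposite signs are at distance at least $\sqrt{2k}\,\theta$. Guessing by the nearest possible row gives $\|\wt B-B\|_F^2\ge cpk\theta^2$ with probability at least $1/4$. These are the remaining terms in (a) and (b).

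\textit{Class (c).} For the Frobenius norm, use the construction for (b) with $k=\lceil\s/p\rceil$, and keep the edges of only $\min\{nk,\lfloor\s/(2k)\rfloor\}$ left vertices. The same argument gives $c\,\s\theta^2$.

For the spectral norm, let $k=\lfloor\s/2\rfloor$ and $y=\theta z$, where $z\in\{0,1\}^{p-1}$ has $k$ ones. Take
\[
P_0=\begin{pmatrix}1+|y|^2&-y'\\-y&I\end{pmatrix},\qquad G_0=\begin{pmatrix}1&y'\\y&I+yy'\end{pmatrix}.
\]
These models lie in (c), because $|y|\to0$ and $\|G_0-I\|_{\max}\le\theta$. The Gilbert--Varshamov bound provides $\exp(ck\log(p/k))$ vectors $z$ at mutual Hamming distance at least $k/2$. The corresponding precision matrices are at spectral distance at least $\theta\sqrt{k/2}$. By \eqref{ind}, each model has Kullback--Leibler divergence at most $Cc_0^2k\log p$ from white noise. Since $\log(p/k)\ge\eta\log p$, Fano's inequality completes the proof for small $c_0$. \qed

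\subsection{Proof of Proposition \ref{p1}}

We construct a sparse perturbation of a precision matrix whose effect on the inverse is entrywise much smaller than the perturbation itself.

\textit{The building block.} Let $V$ be the rooted $q$-ary tree of depth $H$, where $q=16^H$ and $H\to\infty$. On $\mathbb R^V$, let $U$ map the unit vector of a vertex to $q^{-1/2}$ times the indicator of its children. Put $S=U(I-UU')$. Then $S^2=0$. The matrix $I-S'S$ equals $UU'$ on the non-leaf levels and the identity on the leaves. It is a projection, so $SS'S=S$. Define
\[
G_1=(I+2S)(I+2S'),\qquad P_1=G_1^{-1}=I-2S-2S'+4S'S.
\]
The eigenvalues of $G_1$ lie in $[3-2\sqrt2,3+2\sqrt2]\subset(1/6,6)$. Each row of $P_1$ has at most $q^2+2q$ nonzero off-diagonal entries.

Let $\Lambda$ be diagonal and equal to $(-1/4)^\ell$ on level $\ell$. Since $\Lambda S=-S\Lambda/4$, multiplying out gives
\begin{equation}\label{cancel}
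G_1\Lambda G_1=\Lambda(I-S'S)+2S'\Lambda+2\Lambda S+8\Lambda SS'.
\end{equation}
The entries of $UU'$ and $SS'$ are at most $1/q$ in modulus. Those of $S$, and those of $\Lambda$ on the leaves, are at most $q^{-1/2}$. Hence $\|G_1\Lambda G_1\|_{\max}\le Cq^{-1/2}$, although $\Lambda$ equals one at the root.

Let $\Pi$ be the permutation matrix of a uniform automorphism of the tree. It commutes with $U$, $U'$ and $\Lambda$. Let $F_\ell$ be its number of fixed points on level $\ell$, with $F_\ell=0$ for $\ell<0$. On level $\ell$, the traces of $\Pi UU'$ and $\Pi SS'$ are $F_{\ell-1}$ and $F_{\ell-1}-F_{\ell-2}$. So \eqref{cancel} gives
\begin{equation}\label{overlap}
\tr(\Pi\Lambda G_1\Lambda G_1)\le9\sum_{\ell=1}^H16^{-\ell}F_{\ell-1}+16^{-H}F_H\le\mathcal Y:=\sum_{\ell=0}^H16^{-\ell}F_\ell .
\end{equation}
The number $F$ of fixed points of a uniform permutation has factorial moments at most one, so $\E x^F\le e^{x-1}$ for $x\ge1$. Each fixed child carries an independent uniform automorphism of its subtree. Thus $\psi_H(x)=\log\E e^{x\mathcal Y}$ satisfies $\psi_H(x)\le x+e^{\psi_{H-1}(x/16)}-1$. Induction on the depth, with $q$ fixed, gives $\psi_H(x)\le2x$ on $[0,1]$. In particular, $\E e^{\mathcal Y}\le e^2$.

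\textit{The models.} Put
\[
k=q^2,\quad n=k^2,\quad\s=3k,\quad p=3nk|V|,\quad N=\lceil p^{5/\kappa}\rceil,\quad h=(qN)^{-1/(2\beta+1)},\quad\theta=c_0\sqrt q\,h^\beta .
\]
These choices satisfy the growth conditions of the proposition. Also $Nh\theta^2=c_0^2\le1$ and $\theta\le p^{-4}$.

Take the random signed graph of Section \ref{s:t3} and replace each vertex by a copy of $V$. On each edge at a left vertex $i$, let the block of the symmetric matrix $B$ be $\sigma_i\theta\Pi\Lambda$. The automorphisms $\Pi$ on different edges are independent. Let $G_*=I\otimes G_1$ and $P_0=I\otimes P_1-B$. Since $\|B\|\le k\theta\to0$, we have $P_0\in\mathcal S_0(\s)$.

In spectral norm, $G_0-G_*=G_*BG_*+O(k^2\theta^2)$. So \eqref{cancel} gives $\|G_0-G_*\|_{\max}\le C\theta q^{-1/2}=Cc_0h^\beta$. For small $c_0$, the model \eqref{bump} satisfies Assumption \ref{a3}.

\textit{The lower bound.} Fix $i$ and $\sigma_i$, and condition on everything attached to the other left vertices. Let $B_i$ be the part of $B$ on the edges at $i$, and let $\wt B_i$ be a conditionally independent copy. Take as reference law $\mathbb Q$ the model with $B_i$ deleted.

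In \eqref{ind}, the covariances under $\mathbb Q$ are $G_*+O(k\theta)$. Restoring $B_i$ adds $\tau_j\{G_*B_iG_*+O(k^2\theta^2)\}$. By \eqref{chi},
\[
\log\int\frac{d\Prob_{B_i}\,d\Prob_{\wt B_i}}{d\mathbb Q}=\frac12\sum_j\tau_j^2\big\{\tr(B_iG_*\wt B_iG_*)+O(pk^3\theta^3)\big\}.
\]
The remainder is $O(pk^3\theta)=o(1)$. Only common edges contribute to the trace. By \eqref{overlap}, each contributes at most $2\theta^2$ times an independent copy of $\mathcal Y$. The second moment of the mixture likelihood ratio is therefore at most $(1+o(1))(1+e^2/n)^k\to1$.

So again at least a quarter of the signs are guessed wrongly with probability at least $1/4$. The submatrix of $B$ indexed by the roots is the matrix $B$ of Section \ref{s:t3}, and \eqref{op} applies to it. It remains to note that $k\theta\asymp\s^{1+1/(8\beta+4)}N^{-\kappa}$. \qed

\section{Some technical results and their proofs}\label{s:B}

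Lemmas \ref{l2}--\ref{l4} assume Assumptions \ref{a1} and \ref{a2}. Throughout, $m\le N/4$ and $\Delta=\max\{|\Delta_1|,|\Delta_2|\}<1/2$. After rescaling the components, we may take $g_r=1$.

\subsection{Bounds for the Fourier transforms}

The functions $\varphi_j(\lambda)=(2\pi N)^{-1/2}\sum_{n=1}^Ne^{in(\lambda-\lambda_j)}$ are orthonormal in $L^2(-\pi,\pi)$. In the variable $x=N|\lambda|/(2\pi)$, the usual bound on the Dirichlet kernel reads
\begin{equation}\label{dir}
|\varphi_j(\lambda)|^2\le\frac N{2\pi}\min\{1,|x-j|^{-2}\},\qquad\text{and}\qquad|\varphi_j(\lambda)|^2\le\frac N{2\pi}j^{-2}\ \text{ for }\lambda<0.
\end{equation}

\begin{lemma}\label{l1}
Let $|d|\le\Delta$ and $\chi_j(\lambda)=(\lambda_j/|\lambda|)^d\varphi_j(\lambda)$. For all $a\in\mathbb C^m$ and $u\in L^2(-\pi,\pi)$,
\[
\int\Big|\sum_{j=1}^ma_j\chi_j\Big|^2\le C|a|^2,\qquad\sum_{j=1}^m\Big|\int\chi_ju\Big|^2\le C\int|u|^2 .
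\]
\end{lemma}

\begin{proof}
The second inequality is dual to the first. By orthonormality, it suffices to prove the first with $\chi_j-\varphi_j$ in place of $\chi_j$. We have
\[
\frac{|(y/x)^d-1|}{|x-y|}\le Ck(x,y),\qquad k(x,y)=\max\{x,y\}^{\Delta-1}\min\{x,y\}^{-\Delta}.
\]
This follows from the mean value theorem if $1/2\le y/x\le2$, and from $|x-y|\ge\max\{x,y\}/2$ otherwise. By \eqref{dir}, it remains to bound $\int_0^\infty(\sum_j|a_j|k(x,j))^2dx$.

We use Schur's test. The kernel $k$ is symmetric and
\[
\int_0^\infty k(x,y)y^{-1/2}dy=\frac{4}{1-2\Delta}\,x^{-1/2}.
\]
The integrand decreases in $y$, so the same quantity bounds $\sum_jk(x,j)j^{-1/2}$. By the Cauchy--Schwarz inequality,
\[
\Big(\sum_j|a_j|k(x,j)\Big)^2\le Cx^{-1/2}\sum_j|a_j|^2j^{1/2}k(x,j).
\]
Integrating over $x$ gives $C|a|^2$.
\end{proof}

The next proof splits the frequency range as in Theorem 2 of Robinson (1995a), but uses no derivative of $f$.

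\begin{lemma}\label{l2}
For $j\le m$ and $d=d_{0,r}+d_{0,s}$,
\[
|\E Z_{r,j}\overline{Z_{s,j}}-\Gamma_{0,rs}|\le\int|\varphi_j|^2\,|\lambda_j^df_{rs}-\Gamma_{0,rs}|\le b_m+C\frac{\log(2j)}j .
\]
Under Assumption \ref{a3}, $b_m$ may be replaced by $L\lambda_j^\beta$.
\end{lemma}

\begin{proof}
The first inequality holds because $\E Z_{r,j}\overline{Z_{s,j}}=\lambda_j^d\int|\varphi_j|^2f_{rs}$. Positive semidefiniteness gives $|G_{rs}(\lambda)|\le\bar c$. For $\lambda>0$ and $j/2<x<2j$, it follows that
\begin{equation}\label{central}
|\lambda_j^df_{rs}(\lambda)-\Gamma_{0,rs}|\le b_m+C|x-j|/j.
\end{equation}
Under Assumption \ref{a3}, this holds with $L\lambda_j^\beta$ in place of $b_m$, since $L\lambda^\beta\le L\lambda_j^\beta+C|x-j|/j$. By \eqref{dir} and $\int|\varphi_j|^2=1$, this range contributes at most the stated bound.

Elsewhere, the left side of \eqref{central} is at most $1+\bar c(j/x)^d$, and $|\varphi_j|^2\le CN\max\{x,j\}^{-2}$. Since $|d|\le2\Delta<1$, the remaining contribution is at most $C/j$.
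\end{proof}

\subsection{Probabilistic bounds}

\begin{lemma}\label{l3}
Let $t\ge1$ and let $\nu\le1$ be defined as in \eqref{nu}. Let $v\in\mathbb R^m$ be deterministic, with $|v|^2\le V^2m$ and $|v|_\infty\le V/\nu$. With probability at least $1-e^{-t}/5$,
\[
\max_{r,s}\Big|\frac1m\sum_{j=1}^mv_j(Z_{r,j}\overline{Z_{s,j}}-\Gamma_{0,rs})\Big|\le CV\nu.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{l2} and the Cauchy--Schwarz inequality, the bias is at most $Vb_m+CV/\sqrt m$. By polarization, it suffices to treat $Q=\sum_jv_j|Z_{r,j}+\omega Z_{s,j}|^2$ with $|\omega|\le1$. We show that
\begin{equation}\label{HW}
\Prob\big(|Q-\E Q|>C(|v|\sqrt x+|v|_\infty x)\big)\le4e^{-x},\qquad x>0.
\end{equation}
The lemma then follows from a union bound with $x=C(t+\log p)$. Inequality \eqref{HW} is of Hanson--Wright type (Rudelson and Vershynin, 2013). We include a proof because the coordinates of $\varepsilon_n$ may be dependent.

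Put $\psi_r(\lambda)=(2\pi)^{-1/2}|\lambda|^{d_{0,r}}\sum_k\Psi_k'e_re^{-ik\lambda}$, where $e_r$ is the $r$th unit vector. Then $|\psi_r|^2\le\bar c$. The coefficient vector of $\varepsilon_n$ in $Z_{r,j}$ is
\begin{equation}\label{coef}
(2\pi)^{-1/2}\int\chi_j(\lambda)\psi_r(\lambda)e^{-in\lambda}d\lambda,
\end{equation}
with $d=d_{0,r}$ in $\chi_j$. Write $Z_{r,j}+\omega Z_{s,j}=\sum_nc_{j,n}'\varepsilon_n$. Parseval's identity and the two parts of Lemma \ref{l1} give
\begin{equation}\label{cb}
\sum_n\Big|\sum_ja_jc_{j,n}\Big|^2\le C|a|^2,\qquad\sup_n\sum_j|c_{j,n}|^2\le C.
\end{equation}
Hence $Q=\sum_{n,k}\varepsilon_n'A_{nk}\varepsilon_k$ with $A_{nk}=\Re\sum_jv_jc_{j,n}c_{j,k}^*$, where $\|A\|\le C|v|_\infty$ and $\|A\|_F\le C|v|$. Restricting to finitely many $n$ preserves these bounds and approximates $Q$ in $L^1$. We may therefore assume that the sums are finite.

The diagonal terms $\varepsilon_n'A_{nn}\varepsilon_n=\sum_jv_j|c_{j,n}'\varepsilon_n|^2$ are independent. Their sub-exponential norms are at most $C\alpha_n$, where $\alpha_n=\sum_j|v_j||c_{j,n}|^2$. By Bernstein's inequality (Vershynin, 2018, Theorem 2.8.1), their centered sum has modulus at most
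\begin{equation}\label{bern}
C\Big\{\Big(x\sum_n\alpha_n^2\Big)^{1/2}+x\max_n\alpha_n\Big\}
\end{equation}
with probability at least $1-2e^{-x}$. By \eqref{cb} and the Cauchy--Schwarz inequality, $\max_n\alpha_n\le C|v|_\infty$ and $\sum_n\alpha_n^2\le C|v|^2$.

The remainder is $Q^\circ=\varepsilon'A^\circ\varepsilon$, where $A^\circ$ is $A$ with its diagonal blocks deleted, so that $\|A^\circ\|\le2\|A\|$. It is affine in each $\varepsilon_n$. Replacing the $\varepsilon_n$ one at a time by $\gamma\xi_n$, with $\xi_n$ standard Gaussian, can therefore only increase $\E e^{\theta Q^\circ}$. For a symmetric matrix $B$ with zero trace, diagonalization gives
\begin{equation}\label{mgf}
\log\E e^{\theta\xi'B\xi}\le\frac{\theta^2\|B\|_F^2}{1-2|\theta|\|B\|},\qquad2|\theta|\|B\|<1.
\end{equation}
Chernoff's bound now completes the proof of \eqref{HW}.
\end{proof}

The exact constant requires the Gaussian exponent in the moderate deviation range.

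\begin{lemma}\label{l4}
Suppose $t\ge1$, $t/m\to0$, $m/N\to0$ and $b_m\to0$. Let $|v|_\infty\le C$, $|v|^2\ge cm$ and $Q=\sum_jv_jY_{r,j}$. For every $\zeta>1$ and all large $N$, uniformly in $r$ and in the model,
\[
\Prob\big(|Q-\E Q|>\zeta|v|\sqrt{2t}\big)\le4e^{-t}.
\]
\end{lemma}

\begin{proof}
We keep the preceding notation, with $\omega=0$.

\textit{Diagonal terms.} Split the integral \eqref{coef} at $|\lambda|=\lambda_m^{1/2}$. By Lemma \ref{l1}, the inner part contributes at most $C\lambda_m^{1/2}$ to $\sum_j|c_{j,n}|^2$. By \eqref{dir}, the outer part contributes at most
\[
C\sum_j\int_{|\lambda|>\lambda_m^{1/2}}|\chi_j|^2\le C\lambda_m^{1/2-\Delta}.
\]
Thus $\max_n\alpha_n\to0$, while $\sum_n\alpha_n\le Cm$. So \eqref{bern} with $x=t$ is $o(\sqrt{mt})$.

\textit{The Frobenius norm.} The quantity $2\|A\|_F^2$ is the variance of $Q$ under Gaussian innovations, so it depends only on $f_{rr}$. We may compute it with scalar innovations and transfer function $f_{rr}^{1/2}$. Let $c^0_{j,n}$ and $A^0$ correspond to $f_{rr}\equiv1$ and $d_{0,r}=0$. Since $(\sqrt y-1)^2\le|y-1|$, Lemma \ref{l2} gives
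\[
\sum_{j,n}|c_{j,n}-c^0_{j,n}|^2\le\sum_j\int|\varphi_j|^2\,|\lambda_j^{2d_{0,r}}f_{rr}-1|=o(m).
\]
Together with \eqref{cb}, this gives $\|A-A^0\|_F=o(\sqrt m)$. For Gaussian white noise the $Y_{r,j}$ are independent standard exponentials, so $2\|A^0\|_F^2=|v|^2$. Hence $2\|A\|_F^2\sim|v|^2$.

\textit{Off-diagonal terms.} Fix $\delta\in(0,1)$. Let $\sigma^2$ equal $1+\delta+R$ with probability $\delta/R$, and $1+\delta$ otherwise. Then $\E\sigma^2=1+2\delta$. For $R=R(\delta,\gamma)$ large,
\[
\E e^{u'\varepsilon_n}\le\E e^{\sigma^2|u|^2/2}\quad\text{for all }u.
\]
Indeed, a Taylor expansion proves this for $|u|\le u_0(\delta,\gamma)$. For $|u|>u_0$ and large $R$, we have $(\delta/R)e^{R|u|^2/2}\ge e^{\gamma^2|u|^2/2}$.

We may thus replace each $\varepsilon_n$ by $\sigma_n\xi_n$, where the $\sigma_n$ are independent copies of $\sigma$. Conditioning on them and using \eqref{mgf} gives, as $\theta\to0$,
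\[
\E e^{\theta Q^\circ}\le\E\exp\{(1+o(1))\theta^2\mathcal V\},\qquad\mathcal V=\sum_{n\ne k}\sigma_n^2\sigma_k^2\|A_{nk}\|_F^2 .
\]
Changing $\sigma_n$ changes $\mathcal V$ by at most $C_Ra_n$, where $a_n=\sum_k\|A_{nk}\|_F^2$. By \eqref{cb}, $a_n\le C$ and $\sum_na_n\le Cm$. The bounded differences inequality gives $\log\E e^{y(\mathcal V-\E\mathcal V)}\le y^2C_R^2\sum_na_n^2/8$. Therefore
\[
\log\E e^{\theta Q^\circ}\le\{(1+2\delta)^2+o(1)\}\,\theta^2|v|^2/2.
\]
Take $\theta=\pm\sqrt{2t}/|v|$ and $\zeta'\in(1,\zeta)$, and choose $\delta$ with $(1+2\delta)^2<2\zeta'-1$. Chernoff's bound gives $\Prob(|Q^\circ|>\zeta'|v|\sqrt{2t})\le2e^{-t}$. Adding the diagonal terms proves the lemma.
\end{proof}

\subsection{Toeplitz matrices and Gaussian likelihoods}

\begin{lemma}\label{l5}
Let $\phi$ be even and integrable, with values in an interval on which $\Phi$ is convex. Let $T(\phi)=\big(\frac1{2\pi}\int_{-\pi}^\pi\phi(\lambda)e^{i(n-k)\lambda}d\lambda\big)_{n,k\le N}$. Its eigenvalues $y_j$ lie in that interval, and
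\[
\sum_{j=1}^N\Phi(y_j)\le\frac N{2\pi}\int_{-\pi}^\pi\Phi(\phi(\lambda))\,d\lambda.
\]
\end{lemma}

\begin{proof}
For orthonormal eigenvectors $u_j$, the functions $q_j(\lambda)=|\sum_nu_{j,n}e^{in\lambda}|^2/(2\pi)$ are probability densities with sum $N/(2\pi)$. Also $y_j=\int\phi q_j$. Apply Jensen's inequality and sum over $j$.
\end{proof}

We also used the following Gaussian integral. If $\mathbb Q=\mathcal N(0,\Sigma)$ and $\Prob_i=\mathcal N(0,\Sigma+H_i)$ with $\|\Sigma^{-1/2}H_i\Sigma^{-1/2}\|\le1/2$, then
\begin{equation}\label{chi}
\int\frac{d\Prob_1\,d\Prob_2}{d\mathbb Q}=\det(I-\Sigma^{-1}H_1\Sigma^{-1}H_2)^{-1/2}.
\end{equation}

\section*{References}
\begingroup\small\parindent0pt\parskip2pt

Baek, C., D\"uker, M.-C. and Pipiras, V. (2023). Local Whittle estimation of high-dimensional long-run variance and precision matrices. \emph{Ann. Statist.} 51. Numbering as in arXiv:2105.13342.

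Baum, C. F., Hurn, S. and Lindsay, K. (2020). Local Whittle estimation of the long-memory parameter. \emph{Stata J.} 20.

Bickel, P. J. and Levina, E. (2008). Covariance regularization by thresholding. \emph{Ann. Statist.} 36.

Cai, T. T., Liu, W. and Luo, X. (2011). A constrained $\ell_1$ minimization approach to sparse precision matrix estimation. \emph{J. Amer. Statist. Assoc.} 106.

Cai, T. T., Liu, W. and Zhou, H. H. (2016). Estimating sparse precision matrix: optimal rates of convergence and adaptive estimation. \emph{Ann. Statist.} 44.

Cai, T. T. and Zhou, H. H. (2012). Optimal rates of convergence for sparse covariance matrix estimation. \emph{Ann. Statist.} 40.

Donoho, D. L. (1994). Asymptotic minimax risk for sup-norm loss: solution via optimal recovery. \emph{Probab. Theory Related Fields} 99.

D\"uker, M.-C. and Pipiras, V. (2019). Asymptotic results for multivariate local Whittle estimation with applications. \emph{Proc. IEEE CAMSAP}.

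Fiecas, M., Leng, C., Liu, W. and Yu, Y. (2019). Spectral analysis of high-dimensional time series. \emph{Electron. J. Stat.} 13.

Giraitis, L. and Koul, H. L. (2013). On asymptotic distributions of weighted sums of periodograms. \emph{Bernoulli} 19.

Giraitis, L., Robinson, P. M. and Samarov, A. (1997). Rate optimal semiparametric estimation of the memory parameter of the Gaussian time series with long-range dependence. \emph{J. Time Ser. Anal.} 18.

Giraitis, L., Robinson, P. M. and Samarov, A. (2000). Adaptive semiparametric estimation of the memory parameter. \emph{J. Multivariate Anal.} 72.

Korostelev, A. P. (1993). An asymptotically minimax regression estimator in the uniform norm up to exact constant. \emph{Theory Probab. Appl.} 38.

Lepski, O. V. (1991). Asymptotically minimax adaptive estimation I. \emph{Theory Probab. Appl.} 36.

Robinson, P. M. (1995a). Log-periodogram regression of time series with long range dependence. \emph{Ann. Statist.} 23.

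Robinson, P. M. (1995b). Gaussian semiparametric estimation of long range dependence. \emph{Ann. Statist.} 23.

Robinson, P. M. (2008). Multiple local Whittle estimation in stationary systems. \emph{Ann. Statist.} 36.

Rothman, A. J., Bickel, P. J., Levina, E. and Zhu, J. (2008). Sparse permutation invariant covariance estimation. \emph{Electron. J. Stat.} 2.

Rudelson, M. and Vershynin, R. (2013). Hanson--Wright inequality and sub-Gaussian concentration. \emph{Electron. Commun. Probab.} 18.

Shu, H. and Nan, B. (2019). Estimation of large covariance and precision matrices from temporally dependent observations. \emph{Ann. Statist.} 47.

Sun, T. and Zhang, C.-H. (2013). Sparse matrix inversion with scaled Lasso. \emph{J. Mach. Learn. Res.} 14.

Sun, Y., Li, Y., Kuceyeski, A. and Basu, S. (2018). Large spectral density matrix estimation by thresholding. arXiv:1812.00532.

Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.

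Wang, L., Shen, L. and Zhou, Z. (2026). Sparse spectral precision matrix estimation for high-dimensional time series. arXiv:2611.41520.

Zhai, P. S., Kolar, M. and Wu, W. B. (2026). Simultaneous inference for covariance and precision matrices of long-range dependent time series. arXiv:2604.16219.

\endgroup
\end{document}
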